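\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,enumitem,algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\DeclareRobustCommand{\algname}[1]{\textnormal{\textsc{#1}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\N}[2]{N^{#1}[#2]}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\dist}{\operatorname{dist}}

\title{A Short Proof of Almost Lossless Transfer\\for Cuttable Distributed Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

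\begin{document}
\maketitle

\begin{abstract}
Wawrzyniak proved that a $k$-uniform $\alpha$-approximation for an
additive $\rho$-local problem transfers, with ratio $\alpha+\eta$ and
in constantly many LOCAL rounds, to locally $\delta$-nice graphs of
asymptotic dimension $d$. We give a short, self-contained proof of this
theorem.

Our algorithm returns a smallest feasible set that agrees with the
source output outside the error set. The analysis treats the errors as
one more colour class and widens all classes by the same amount. A single
telescoping sum over $m$ widths gives ratio $\alpha+(\alpha d+1)/m$.

This bound implies both of Wawrzyniak's transfer theorems, with their
niceness scales and round bounds. It also lowers the uniformity radius
of the output from $k+\delta$ to $k+\min\{\delta,2\rho\}$.
\end{abstract}

\section{Introduction}

A constant-round algorithm sees only small balls. If most balls of a
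graph belong to a class on which the algorithm performs well, then most
of its output ought to be usable. A transfer theorem makes this precise.
It says how to correct the output near the remaining balls, whose centres
are called errors, and how much of the approximation guarantee survives.

The motivating problem is minimum dominating set (MDS). On planar graphs,
the ratio achieved in constantly many rounds has fallen from 130
\cite{LPW13} to $7+\eps$ \cite{AS26,Pic26} and then to 7 \cite{ASW26},
which is best possible \cite{HLS14}. A transfer theorem carries such a
result to a larger class without inspecting its proof.

The source algorithm must be \textbf{$k$-uniform}, which means that its
ratio $\alpha$ holds region by region, against the optimum for the region
widened by $k$. For cuttable problems such as MDS, uniformity follows from
an ordinary approximation guarantee \cite{BDGPSW26}. The target class must
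have bounded \textbf{asymptotic dimension} $d$. It must also be
\textbf{locally $\delta$-nice}, so that the errors form groups of diameter
at most $\delta$.

Under these assumptions, Bonamy, Gavoille, Picavet, and Wesolek
\cite{BGPW25} obtained ratio $\alpha(d+1)+1$ for MDS. With Das and Suomela
\cite{BDGPSW26}, they extended this bound to additive local problems.
Wawrzyniak \cite{Waw26} reduced the ratio to $\alpha+\eta$, for every
$\eta>0$, by assuming niceness at a larger scale. His proof has two stages.
An average over partitions indexed by vectors of $d+1$ radii gives ratio
$\alpha+1+\eta$ for an algorithm called \algname{SingleRepair}. A second
algorithm, \algname{ShiftedRepair}, tries several deletion widths around
the errors, and a second average gives ratio $\alpha+\eta$. We know of no
other proof of this result.

\paragraph{Our results.}
We reprove both of Wawrzyniak's theorems with one algorithm and one sum.

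The algorithm \algname{MinCompletion} fixes the source decisions outside
the error set and chooses the cheapest feasible way to fill in the rest.
Theorem~\ref{thm:main} shows that, with a test radius depending on an
integer $m\ge1$, its ratio is
\[
 \alpha+\frac{\alpha d+1}{m}.
\]
For $m=1$ this is the ratio of \cite{BDGPSW26}. For
$m=\lceil(\alpha d+1)/\eta\rceil$ it is at most $\alpha+\eta$, and the test
radius is at most the smaller of the two scales in \cite{Waw26}. The
uniformity radius of the output is bounded independently of $\delta$
and $\eta$.

For the proof, we list the errors first and the $d+1$ colour classes of
the dimension bound after them. Widening every initial segment of this
list by $t$ splits the graph into $d+2$ layers. We charge each layer to the
nearby vertices of an optimal solution. A vertex is charged more than once
only if it lies close to a boundary between layers, and these extra
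charges telescope when we sum over $t$.

Most ingredients have earlier sources. The charging argument for one
colour class comes from \cite{BGPW25,BDGPSW26}, and for MDS our algorithm
is a small variation of the one in \cite{BGPW25}. Widening the colour
classes in a fixed order and shifting a boundary around the errors both
come from \cite{Waw26}. They are forms of the shifting technique
\cite{HM85,Bak94}. In metric geometry, related uses of a dimension bound
appear in the Kolmogorov trick \cite{BDLM08} and in padded decompositions
\cite[Lemma~5.1]{NS11}, and a radius common to all clusters appears in
\cite{CKR05}. Our contribution is to combine the two averages of
\cite{Waw26} into one sum, and to use minimality of the output to remove
the shifts from the algorithm. The proof of the transfer theorem uses none
of the cited results.

\section{Model and definitions}\label{sec:model}

We work in the setting of \cite{Waw26}, whose main notions originate in
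\cite{BDGPSW26}. Graphs are finite, simple, and undirected. For
$W\subseteq V(G)$ and any integer $a$, let
\[
 N_G^a[W]\coloneqq\{v\in V(G):\dist_G(v,W)\le a\}.
\]
This set is empty if $a<0$ or $W=\varnothing$. We abbreviate
$N_G^a[\{v\}]$ to $N_G^a[v]$, and a neighbourhood without a subscript is
taken in $G$. The \textbf{weak diameter} of a vertex set is the largest
distance in $G$ between two of its members. In $G^s$, distinct vertices are
adjacent when they are within distance $s$ in $G$.

\subsection{Views and rounds}

Algorithms are deterministic and run in the \textbf{computable LOCAL
model}. Rounds are synchronous, messages are unbounded, and the vertices
share one computable rule that halts on every finite view. Identifiers are
arbitrary distinct natural numbers, and the size of the graph is unknown.
An \textbf{instance} is a graph with identifiers, port numbers, and
possibly vertex and edge labels. An induced subgraph inherits these data.

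The \textbf{extended $a$-view} at $v$ records the vertices of $\N av$ with
their labels, and all edges meeting $\N av$ with their labels, ports, and
endpoint identifiers. It takes $a+1$ rounds to gather, and it determines
the output at $v$ of any $a$-round algorithm. It is the same in $G$ as in
every induced subgraph that contains $\N{a+1}v$.

\subsection{Local problems and uniformity}

A vertex-subset minimization problem $\Pi$ is given by a computable
verifier that always halts. We write $F_G(v,Y)$ when the vertex $v$ accepts
the set $Y\subseteq V(G)$. The set $Y$ is \textbf{feasible on} $W$ if all
vertices of $W$ accept it, and $\OPT_\Pi(G,W)$ is the least size of such a
set. A set is \textbf{feasible} if it is feasible on $V(G)$, and an
instance is feasible if it has a feasible set.

\begin{definition}
We call $\Pi$ \textbf{$\rho$-local} if the extended $\rho$-view at $v$ and
the set $Y\cap\N\rho v$ determine $F_G(v,Y)$. We call it \textbf{additive}
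if a vertex that accepts a set also accepts all its supersets.
\end{definition}

\begin{definition}\label{def:uniform}
A \textbf{$k$-uniform $\alpha$-approximation} on a class $\C$ is an
algorithm $A$ such that, for all $G\in\C$, the output $A(G)$ is feasible and
\[
 |A(G)\cap W|\le\alpha\,\OPT_\Pi(G,N_G^k[W])
 \qquad\text{for all }W\subseteq V(G).
\]
\end{definition}

Locality and additivity let us splice two solutions together.

\begin{observation}\label{obs:splice}
Let $\Pi$ be additive and $\rho$-local, and let $Y_1,Y_2,R,K\subseteq V(G)$
satisfy
\[
 K\supseteq(Y_1\setminus R)\cup(Y_2\cap\N{2\rho}R).
\]
Then $K$ is accepted by every $v\notin\N\rho R$ that accepts $Y_1$, and by
every $v\in\N\rho R$ that accepts $Y_2$.
\end{observation}
\begin{proof}
In the first case $K\supseteq Y_1\cap\N\rho v$, and in the second
$K\supseteq Y_2\cap\N\rho v$.
\end{proof}

\subsection{Dimension and errors}

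\begin{definition}\label{def:control}
A nondecreasing function $f:\mathbb N\to\mathbb N$ is a
\textbf{$d$-dimensional control function} for a class $\D$ if, for all
$G\in\D$ and $s\ge1$, the set $V(G)$ splits into colour classes
$C_1,\ldots,C_{d+1}$ such that each component of each $G^s[C_i]$ has weak
diameter at most $f(s)$ in $G$.
\end{definition}

\begin{definition}\label{def:nice}
Let $\C$ be a \textbf{hereditary} class, that is, a class of instances
closed under taking induced subgraphs. For $a\ge0$, the
\textbf{$a$-error set} of $G$ is
\[
 X_a(G)\coloneqq\{v\in V(G):G[\N av]\notin\C\}.
\]
We call $G$ \textbf{$a$-locally $\delta$-nice} if the components of
$G[\N{2\rho}{X_a(G)}]$ all have weak diameter at most $\delta$.
\end{definition}

If $\dist_G(x,v)\le b$, then $\N ax\subseteq\N{a+b}v$. Heredity therefore
gives the inclusion
\begin{equation}\label{eq:errors}
 \N b{X_a(G)}\subseteq X_{a+b}(G)\qquad(a,b\ge0),
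\end{equation}
also noted in \cite{Waw26}. In particular, the error set grows with the
radius. Hence an $a$-locally $\delta$-nice graph is also locally
$\delta$-nice at every smaller scale.

\section{The completion algorithm}\label{sec:algorithm}

\subsection{Assumptions and parameters}\label{sec:assumptions}

Our standing assumptions are those of \cite[Section~3.1]{Waw26}. We fix an
additive $\rho$-local problem $\Pi$, a decidable hereditary source class
$\C$, and a target class $\D$ with a $d$-dimensional control function $f$.
The source algorithm $A$ takes $r$ rounds and is a $k$-uniform
$\alpha$-approximation on $\C$, where $k\ge r+1$ and $\alpha\ge1$.

\begin{definition}\label{def:parameters}
For an integer $m\ge1$, let
\[
 p\coloneqq\max\{k+\rho,2\rho\},\qquad
 h\coloneqq(2m-1)p,\qquad
 \sigma\coloneqq f(2h)+h+1,\qquad
 \lambda\coloneqq\sigma+h.
\]
\end{definition}

In Sections~\ref{sec:algorithm} and~\ref{sec:ratio}, we fix a feasible
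instance $G\in\D$ and write
\[
 X\coloneqq X_\lambda(G),\qquad D_0\coloneqq X_\sigma(G).
\]
The algorithm computes $X$, while $D_0$ appears only in the proof.
By~\eqref{eq:errors}, we have $\N h{D_0}\subseteq X$.

\subsection{\algname{MinCompletion}}

\begin{definition}
A set $K\subseteq V(G)$ is a \textbf{completion} if
$K\setminus X=A(G)\setminus X$.
\end{definition}

The algorithm finds a smallest feasible completion by treating each group
of errors separately.

\begin{algorithm}[H]
\caption{\algname{MinCompletion}.}
\begin{algorithmic}[1]
\State Compute $X$ and $A(G)$. Put $S\gets A(G)\setminus X$ and
$Z\gets\N{2\rho}X$.
\State For each component $H$ of $G[Z]$, find a smallest
$R_H\subseteq X\cap H$ such that $S\cup R_H$ is feasible on $H$. Among
these, take the one whose sorted identifier list is lexicographically least.
\State Return $B\gets S\cup\bigcup_H R_H$.
\end{algorithmic}
\end{algorithm}

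\subsection{Correctness of \algname{MinCompletion}}

The guarantee of $A$ on $\C$ enters the proof only through the following
lemma.

\begin{lemma}\label{lem:ball}
Let $u\in V(G)\setminus D_0$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item The vertex $u$ accepts $A(G)$.
\item If $J\subseteq A(G)$ satisfies $\N{p+1}J\subseteq\N\sigma u$, and $Y$
is feasible on $\N kJ$, then $|J|\le\alpha|Y\cap\N pJ|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $u\notin D_0$, the instance $G'\coloneqq G[\N\sigma u]$ belongs
to $\C$.

For (a), note that $\sigma\ge p+1\ge r+\rho+1$. So passing to $G'$ preserves
the extended $\rho$-view at $u$ and the extended $r$-views on $\N\rho u$.
Thus $A(G)$ and $A(G')$ agree on $\N\rho u$, and $F_{G'}(u,A(G'))$ implies
$F_G(u,A(G))$.

For (b), we have $\N{r+1}J\subseteq V(G')$, so $J\subseteq A(G')$. Every
$v\in N_{G'}^k[J]$ lies in $\N kJ$ and therefore accepts $Y$ in $G$. As
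$p\ge k+\rho$, it also satisfies $\N\rho v\subseteq\N pJ$ and
$\N{\rho+1}v\subseteq V(G')$. Hence $Y\cap\N pJ$ is feasible on
$N_{G'}^k[J]$ in $G'$. Now apply Definition~\ref{def:uniform} to $G'$
and $J$.
\end{proof}

Given $Y\subseteq V(G)$ and an integer $t$ with $0\le t\le h-p$, we splice
$Y$ into the source output near $D_0$:
\begin{equation}\label{eq:splice}
 K_t\coloneqq\bigl(A(G)\setminus\N t{D_0}\bigr)
 \cup\bigl(Y\cap\N{t+p}{D_0}\bigr).
\end{equation}

\begin{lemma}\label{lem:splice}
The set $K_t$ is a completion, and every vertex that accepts $Y$
accepts $K_t$.
\end{lemma}
\begin{proof}
The sets $K_t$ and $A(G)$ differ only inside $\N h{D_0}\subseteq X$. For the
second claim, apply Observation~\ref{obs:splice} with $Y_1=A(G)$, $Y_2=Y$,
and $R=\N t{D_0}$. Its hypothesis holds because $p\ge2\rho$, and all
vertices outside $\N\rho R$ accept $A(G)$ by Lemma~\ref{lem:ball}(a).
\end{proof}

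\begin{lemma}\label{lem:minimum}
The sets $R_H$ exist, and $B$ is a smallest feasible completion.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:splice}, applied to a feasible set $Y$ with $t=0$, shows that
a feasible completion exists. Let $S\cup R$ be any one, where
$R\subseteq X$. The $\rho$-ball of a vertex outside $Z$ misses $X$. Such a
vertex accepts $S\cup R$, so it accepts every completion.

Now let $H$ be a component of $G[Z]$. If $v\in H$ and $x\in X\cap\N\rho v$,
then a shortest path from $x$ to $v$ stays in $Z$, so $x\in H$. Thus whether
a completion is feasible on $H$ depends only on its intersection with
$X\cap H$. It follows that $R\cap H$ is a candidate for $R_H$, and that $B$
is feasible on $H$. Hence $B$ is feasible, and summing
$|R_H|\le|R\cap H|$ over $H$ gives $|B|\le|S\cup R|$.
\end{proof}

\section{Approximation ratio of \algname{MinCompletion}}\label{sec:ratio}

Fix $W\subseteq V(G)$, put
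\[
 U\coloneqq W\cup\N{2\rho}{W\cap X},
\]
and let $Y$ be any set feasible on $\N kU$. We bound $|B\cap W|$ in terms of
$|Y|$. For the global ratio, one can think of $W=U=V(G)$ and an optimal
solution $Y$. Throughout, $t$ is an integer with $0\le t\le h-p$, and $K_t$
is given by~\eqref{eq:splice}.

\subsection{Comparing the output with a splice}

\begin{lemma}\label{lem:exchange}
We have $|B\cap W|\le|K_t\cap U|$.
\end{lemma}
\begin{proof}
Let $B'\coloneqq(B\setminus W)\cup(K_t\cap U)$ and $R\coloneqq W\cap X$.
Since $B$ and $K_t$ are completions and $W\subseteq U$, the set $B'$ is a
completion. It thus contains $B\setminus X$ as well as $B\setminus W$, and so
\[
 B'\supseteq(B\setminus R)\cup(K_t\cap\N{2\rho}R).
\]
The set $B$ is feasible, and $K_t$ is feasible on $\N\rho R\subseteq U$ by
Lemma~\ref{lem:splice}. So $B'$ is feasible by
Observation~\ref{obs:splice}. Lemma~\ref{lem:minimum} now gives
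$|B|\le|B'|\le|B\setminus W|+|K_t\cap U|$.
\end{proof}

\subsection{Bounding the size of one layer}

Take colour classes $C_1,\ldots,C_{d+1}$ from Definition~\ref{def:control}
with $s=2h$. For $0\le i\le d+1$ and any integer $a$, write
\[
 D_i\coloneqq D_0\cup C_1\cup\dots\cup C_i,\qquad
 y_i(a)\coloneqq|Y\cap\N a{D_i}|.
\]
Then $D_0\subseteq D_1\subseteq\dots\subseteq D_{d+1}=V(G)$. The source
choices in $U\setminus\N t{D_0}$ are therefore partitioned into the layers
\[
 J_i\coloneqq A(G)\cap U\cap\bigl(\N t{D_i}\setminus\N t{D_{i-1}}\bigr)
 \qquad(1\le i\le d+1).
\]

\begin{lemma}\label{lem:layer}
For $1\le i\le d+1$, we have
$|J_i|\le\alpha\bigl(y_i(t+p)-y_{i-1}(t-p)\bigr)$.
\end{lemma}
\begin{proof}
Since $J_i\subseteq\N t{C_i}$, the sets $J_Q\coloneqq J_i\cap\N tQ$ cover
$J_i$ as $Q$ ranges over the components of $G^{2h}[C_i]$. Suppose that
$J_Q\ne\varnothing$. Then $Q$ contains a vertex $u\notin D_0$, because $J_i$
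misses $\N t{D_0}$. As $t+p\le h$ and $Q$ has weak diameter at most $f(2h)$,
\[
 \N{p+1}{J_Q}\subseteq\N{h+1}Q\subseteq\N\sigma u.
\]
Also, $Y$ is feasible on $\N k{J_Q}\subseteq\N kU$. So
Lemma~\ref{lem:ball}(b) gives $|J_Q|\le\alpha|Y\cap\N p{J_Q}|$.

Distinct components $Q$ are more than $2h$ apart, so the sets
$\N p{J_Q}\subseteq\N hQ$ are pairwise disjoint. Summing over $Q$ gives
$|J_i|\le\alpha|Y\cap\N p{J_i}|$. By the triangle inequality,
\[
 \N p{J_i}\subseteq\N{t+p}{D_i}\setminus\N{t-p}{D_{i-1}}.
\]
The two sets on the right are nested, so their difference contains exactly
$y_i(t+p)-y_{i-1}(t-p)$ vertices of $Y$.
\end{proof}

\subsection{Total cost}

\begin{lemma}\label{lem:total}
We have $|B\cap W|\le\bigl(\alpha+(\alpha d+1)/m\bigr)|Y|$.
\end{lemma}
\begin{proof}
Let $\Phi(a)\coloneqq y_0(a)+\alpha\sum_{i=1}^d y_i(a)$, so that
$0\le\Phi(a)\le(\alpha d+1)|Y|$. Each vertex of $K_t\cap U$ lies in
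$Y\cap\N{t+p}{D_0}$ or in some $J_i$. Lemmas~\ref{lem:exchange}
and~\ref{lem:layer} therefore give
\begin{align*}
 |B\cap W|
 &\le y_0(t+p)+\alpha\sum_{i=1}^{d+1}\bigl(y_i(t+p)-y_{i-1}(t-p)\bigr)\\
 &\le\alpha|Y|+\Phi(t+p)-\Phi(t-p),
\end{align*}
where the second line uses $y_{d+1}(t+p)=|Y|$ and
$\alpha y_0(t-p)\ge y_0(t-p)$. Add these inequalities for the $m$ values
$t=0,2p,4p,\ldots,h-p$. The sum telescopes to
\[
 m|B\cap W|\le m\alpha|Y|+\Phi(h)-\Phi(-p)
 \le m\alpha|Y|+(\alpha d+1)|Y|.\qedhere
\]
\end{proof}

\section{Main results and proofs}\label{sec:main}

\subsection{The transfer theorem}

So far we have not used local niceness. Its main role is to bound the number
of rounds.

\begin{lemma}\label{lem:rounds}
For every integer $\delta\ge0$, there is a computable
$(\delta+\lambda+2\rho+2)$-round algorithm that outputs $B$ on every
feasible $\lambda$-locally $\delta$-nice instance $G\in\D$.
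\end{lemma}

Appendix~\ref{app:rounds} gives the implementation.

\begin{theorem}\label{thm:main}
Under the assumptions of Section~\ref{sec:assumptions}, let $m\ge1$ and
$\delta\ge0$ be integers, and take $\lambda$ from
Definition~\ref{def:parameters}. There is a deterministic computable
$(\delta+\lambda+2\rho+2)$-round algorithm whose output $B$, on every
feasible $\lambda$-locally $\delta$-nice instance $G\in\D$, is feasible and
satisfies
\[
 |B\cap W|\le\Bigl(\alpha+\frac{\alpha d+1}{m}\Bigr)
 \OPT_\Pi\bigl(G,\N{k+\min\{\delta,2\rho\}}W\bigr)
 \qquad\text{for all }W\subseteq V(G).
\]
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:rounds} and~\ref{lem:minimum} give the round bound and
feasibility. For $x\in X$, the ball $\N{2\rho}x$ lies in one component of
$G[Z]$, and hence in $\N\delta x$. So the set $U$ of Section~\ref{sec:ratio}
is contained in $\N{\min\{\delta,2\rho\}}W$. We can thus apply
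Lemma~\ref{lem:total} with a smallest set $Y$ feasible on
$\N{k+\min\{\delta,2\rho\}}W$.
\end{proof}

To recover the theorems of \cite{Waw26}, we recall their parameters. For
$\eta>0$, they are $q\coloneqq k+\rho+1$ and
\begin{gather*}
 M\coloneqq\left\lceil\frac{2q(d+1)(2\alpha+\eta)}{\eta}\right\rceil,\qquad
 \tau\coloneqq\max\{f(2M)+2M,\,r+\rho+1\},\\
 T\coloneqq\tau+\lceil2/\eta\rceil(q+2\rho).
\end{gather*}

\begin{corollary}\label{cor:waw}
For every $\eta>0$ and integer $\delta\ge0$, some deterministic computable
algorithm takes at most $\delta+\tau+2\rho+2$ rounds and is a
$(\delta+k)$-uniform $(\alpha+\eta)$-approximation on all feasible instances
in $\D$ that are $\tau$-locally $\delta$-nice. These include all feasible
instances in $\D$ that are $T$-locally $\delta$-nice.
\end{corollary}
\begin{proof}
Take $m\coloneqq\lceil(\alpha d+1)/\eta\rceil$. Since $p<2q$ and
\[
 2m-1<\frac{2(\alpha d+1)}{\eta}+1\le\frac{(d+1)(2\alpha+\eta)}{\eta},
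\]
we have $h<M$. Hence $\lambda=f(2h)+2h+1\le\tau\le T$. Niceness passes to
smaller scales by~\eqref{eq:errors}, so Theorem~\ref{thm:main} applies.
Enlarging the region to $\N{\delta+k}W$ cannot decrease its optimum.
\end{proof}

Theorem~6.3 of \cite{Waw26} asserts a $(\delta+k)$-uniform
$(\alpha+\eta)$-approximation in $\delta+T+r+\rho+6$ rounds under niceness
at scale $T$. Theorem~6.2 there asserts a $(\delta+k)$-uniform
$(\alpha+1+\eta)$-approximation in $\delta+\tau+r+3\rho+6$ rounds under
niceness at scale $\tau$. Since $T\ge\tau+2\rho$, Corollary~\ref{cor:waw}
contains both statements.

\subsection{The case of no errors}

The same argument recovers \cite[Corollary~6.4]{Waw26}.

\begin{corollary}
For every $\eta>0$, the algorithm $A$ itself is a $k$-uniform
$(\alpha+\eta/2)$-approximation on the feasible instances $G\in\D$ with
$X_\tau(G)=\varnothing$.
\end{corollary}
\begin{proof}
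Repeat the argument with $p\coloneqq k+\rho$ and
$m\coloneqq\lfloor2\alpha d/\eta\rfloor+1$. Then
$h<(4\alpha d/\eta+1)q\le M$, so $\lambda\le\tau$ and $D_0=X=\varnothing$.
Hence $B=K_t=A(G)$ and $U=W$. The inequality $p\ge2\rho$ was needed only for
Lemma~\ref{lem:splice}, which now follows from Lemma~\ref{lem:ball}(a). In
the proof of Lemma~\ref{lem:total}, the function $y_0$ vanishes, so
$\Phi\le\alpha d|Y|$. The ratio becomes
$\alpha+\alpha d/m\le\alpha+\eta/2$.
\end{proof}

\section{Applications}

\subsection{Bounded Euler genus}

Graphs of Euler genus at most $g$ have a linear two-dimensional control
function \cite{BBE24}. Relative to planar graphs, they are $a$-locally
$g(2a+4\rho+1)$-nice at every scale $a$
\cite[Proposition~C.11]{BDGPSW26}. Theorem~\ref{thm:main} thus turns a fixed
planar $k$-uniform $\alpha$-approximation into a $(k+2\rho)$-uniform
approximation on these graphs, with ratio $\alpha+(2\alpha+1)/m$ and
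$O_g(m)$ rounds.

For example, the planar 2-domination algorithm of \cite{CHSWW17} has
$\alpha=6$, $k=3$, and $\rho=1$; see \cite[Section~8]{Waw26}. We obtain a
$5$-uniform $(6+13/m)$-approximation for every fixed genus. In
\cite{Waw26}, the corresponding uniformity radius grows with both the genus
and the accuracy.

\subsection{The earlier algorithms for MDS}

For MDS, the algorithm of \cite{BGPW25} with test radius $a$ returns a
smallest dominating set containing $A(G)\setminus X_a(G)$. So does
\algname{SingleRepair}, with $a=\tau$. If $a\ge\lambda$, then $B$ is a
dominating set containing $A(G)\setminus X_a(G)$, so their output has size
at most $|B|$. With $m$ as in Corollary~\ref{cor:waw}, this shows that
\algname{SingleRepair} already has global ratio $\alpha+\eta$ for MDS.

\section{Comparison and limitations}

Table~\ref{tab:comparison} lists the guarantees for a common value of $\eta$.

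\begin{table}[ht]
\centering
\caption{Three transfers. In the last column,
$m=\lceil(\alpha d+1)/\eta\rceil$.}
\label{tab:comparison}
\begin{tabular}{@{}llll@{}}
\toprule
Property & \cite[Theorem~6.2]{Waw26} & \cite[Theorem~6.3]{Waw26} &
Theorem~\ref{thm:main}\\
\midrule
Ratio & $\alpha+1+\eta$ & $\alpha+\eta$ & $\alpha+\eta$\\
Niceness scale & $\tau$ & $T>\tau$ & $\lambda\le\tau$\\
Uniformity radius & $k+\delta$ & $k+\delta$ & $k+\min\{\delta,2\rho\}$\\
Rounds & $\delta+\tau+r+3\rho+6$ & $\delta+T+r+\rho+6$ &
$\delta+\lambda+2\rho+2$\\
\bottomrule
\end{tabular}
\end{table}

Two changes account for the shorter proof. First, \cite{Waw26} discards the
source choices whose balls are cut by a partition. This calls for a family
of partitions, a criterion for an uncut ball, and a count of radius vectors.
We keep all source choices and count repeated charges to $Y$. The boundary
around the errors then behaves like every other boundary, and one sum
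handles them all.

Second, our output is a minimum over all feasible completions. The algorithm
therefore has no variants to compare, and we need not check that different
shifts in different components are compatible. Minimality also gives the
bound for an arbitrary region directly, through Lemma~\ref{lem:exchange}.
The region is never enlarged to whole components of the repair zone, which
is the step that puts $\delta$ into the uniformity radius in \cite{Waw26}.

The main limitations of \cite{Waw26} remain. The repair is found by
exhaustive search, messages are unbounded, and the niceness scale grows as
$\eta$ decreases. For $m=1$ we match the ratio of \cite{BDGPSW26}, but with a
larger scale and a weaker bound on the uniformity radius. In particular, we
do not settle Wawrzyniak's question of whether their ratio can be improved
at their original scale.

\appendix
\section{Computing the output}\label{app:rounds}

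\begin{proof}[Proof of Lemma~\ref{lem:rounds}]
The integers $\lambda$, $\delta$, and $\rho$ are constants of the program,
so $f$ does not have to be computable. In the first $\lambda+1$ rounds, each
vertex gathers its extended $\lambda$-view. As $\C$ is decidable and
$r\le\lambda$, it can then decide whether it lies in $X$ and whether it lies
in $A(G)$. A vertex outside $X$ takes the latter bit as its output.

In the next $\delta+2\rho+1$ rounds, each $u\in X$ gathers its extended
$(\delta+2\rho)$-view, with these two bits as additional labels. This
determines $Z\cap\N\delta u$. By niceness, the component $H$ of $u$ in
$G[Z]$ lies in $\N\delta u$, so $u$ finds $H$ as its own component in
$G[Z\cap\N\delta u]$. It also knows $X\cap H$, the set $S\cap\N\rho H$, and
the extended $\rho$-views of all vertices of $H$. It computes $R_H$ by
trying all subsets of $X\cap H$, and joins the output exactly when
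$u\in R_H$. The tie-breaking rule makes all vertices of $X\cap H$ obtain the
same set.

On an instance that violates the assumptions, $u$ performs the same finite
search and stays out of the output if it finds no candidate. The rule
therefore halts on every view.
\end{proof}

\paragraph{Disclosure of AI use.}
This paper, including its proofs, was written by an AI system.

\end{document}
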